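\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=1in,left=1.2in,right=1.2in,bottom=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uh}{\mathcal{U}(\mathfrak{h})}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Omin}{\mathbb{O}_{\min}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ch}{ch}
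\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{Simple $\uh$-finite and $\uh$-free modules of arbitrary rank over simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The simple modules over a complex simple Lie algebra that are finitely generated over $\uh$ are classified, in every rank, in terms of irreducible systems of linear difference equations with prescribed local exponents. Their ranks are computed, and a necessary and sufficient condition for them to be $\uh$-free is obtained. This yields a proof of Mendon\c{c}a's conjecture on exponential tensor modules.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite dimensional complex simple Lie algebra of rank $n$ with a Cartan subalgebra $\h$. For $\g=\mathfrak{sl}_2$, Block \cite{Bl} described all simple modules in terms of irreducible elements of a noncommutative principal ideal domain. For larger algebras one usually first prescribes how $\h$ acts. At one extreme are the weight modules with finite dimensional weight spaces, whose classification was completed by Mathieu \cite{Ma}. At the other are the \emph{$\uh$-finite} modules, which are finitely generated over $\uh$, and in particular the \emph{$\uh$-free} modules of finite rank.

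Nilsson \cite{Ni1,Ni2} classified the $\uh$-free modules of rank $1$. Simple modules of higher rank were constructed in \cite{PT} for $\mathfrak{sl}_2$, and in \cite{GN}, as \emph{exponential tensor modules}, for $\mathfrak{sl}_{n+1}$. Mendon\c{c}a \cite{Me} proved that infinite dimensional simple $\uh$-finite modules are torsion free, that they occur only in types $A$ and $C$, and that they are free if the central character is singular or non-integral. He also studied the modules whose associated almost-coherent family is irreducible. He classified them in type $C$ and partly in type $A$, where he conjectured that they are subquotients of exponential tensor modules. Recent work in higher rank has concentrated on $\mathfrak{sl}_2$. Grantcharov, Nguyen and Zhao \cite{GNZ1,GNZ2} classified the simple modules of scalar type and rank $2$, and studied families of arbitrary rank. See also \cite{GKM} for torsion free modules of rank $1$. To our knowledge, neither the classification in arbitrary rank nor the question of freeness at regular integral central characters has been settled.

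We treat both problems. In computing ranks and deciding freeness we use a device of Cai, Liu, Nilsson and Zhao \cite{CLNZ}. They determine the singular vectors of a generalized Verma module induced from a $\uh$-free module of rank $1$. These vectors satisfy difference equations. Once the shifts are absorbed into the unknowns, the equations become linear over $\uh$, and their matrix is a scalar plus a rank one matrix of constant trace. We observe that the shifts can be absorbed in the same way when the rank $1$ module is replaced by any system of difference equations, and that the resulting matrices do not depend on the system. The modules with regular integral central character come from the degenerate case in which the trace vanishes.

A \emph{difference system} is a finite dimensional vector space over the fraction field of $\uh$ with a semilinear action of the root lattice. It has integer local exponents along hyperplanes, and we call it \emph{admissible} if these satisfy the inequalities \eqref{adm} below. A \emph{label} is a central character from the list in Section~\ref{section3}, together with an index $1\le k\le n$ if the character is regular integral. Our main result is the following (Theorem~\ref{mainthm} gives the precise form).

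\begin{thm}\label{introthm}
Let $\g$ be $\mathfrak{sl}_{n+1}$ or $\mathfrak{sp}_{2n}$. The infinite dimensional simple $\uh$-finite $\g$-modules are parametrized, without repetition, by pairs $(\ell,\V)$ consisting of a label and an irreducible admissible difference system. Moreover:
\begin{itemize}
\item[(i).] The module $M(\ell,\V)$ has rank $d(\ell)\dim\V$, for an explicit integer $d(\ell)$.
\item[(ii).] It is $\uh$-free unless $\g=\mathfrak{sl}_{n+1}$, $n\ge2$, and the central character is regular integral. In that case freeness is decided by the ranks of two complex matrices attached to $\V$.
\item[(iii).] Every positive multiple of $d(\ell)$ is the rank of a simple $\uh$-free module with label $\ell$.
\end{itemize}
\end{thm}

Mendon\c{c}a's conjecture, understood up to automorphisms of $\g$, follows from the case $\dim\V=1$ (Corollary~\ref{conj}). We also show that every simple module of Gelfand--Kirillov dimension $n$ is $\uh$-finite for a generic choice of $\h$ (Corollary~\ref{generic}).

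Section~\ref{section2} introduces difference systems, decides which of them contain a $\uh$-finite module, and supplies the other lemmas we need. In Section~\ref{section3} we pass to all central characters by translation functors, as is done in \cite{Me} for type $C$. We then compute ranks and settle freeness. The last step uses Mochizuki's hard Lefschetz theorem \cite{Mo}.

\begin{rmk}
Theorem~\ref{introthm} is a classification in the sense of Block. Admissibility of a given system is a finite computation, but we list the irreducible systems only in dimension $1$. Remark~\ref{wild} explains why a list cannot be expected in general.
\end{rmk}

\section{Technical lemmas}
\label{section2}

We write $\N$ for the positive integers, $U=\mathcal{U}(\g)$, $R=\uh$, and $K$ for the fraction field of $R$. Let $U_0$ be the centralizer of $\h$ in $U$ and $Q$ the root lattice. For $q\in Q$ let $\sigma_q$ be the automorphism of $K$ with $\sigma_q(h)=h-q(h)$ for $h\in\h$. Then
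\begin{equation}\label{shift}
af=\sigma_q(f)a\qquad\text{for $f\in R$ and $a\in U$ of weight $q$.}
\end{equation}
For $\g$-modules, the words \emph{finite}, \emph{free}, \emph{torsion} and \emph{rank} refer to the action of $R$.

The minimal nilpotent orbit $\Omin$ lies in every nonzero closed invariant cone in $\g$. Its dimension is at least $2n$, with equality exactly in types $A$ and $C$. We also use Gabber's inequality $\GK(U/\Ann M)\le 2\GK M$ for finitely generated $M$, see \cite[Chapter 9]{KL}. Parts (1) and (3) of the first lemma are essentially due to Mendon\c{c}a \cite{Me}.

\begin{lemma}\label{basic}
Let $M$ be a finite $\g$-module.
\begin{enumerate}[(1)]
\item The torsion of $M$ is a finite dimensional submodule. If $M$ is simple and infinite dimensional, then $\GK M=n$, the associated variety of $\Ann M$ is $\overline{\Omin}$, and $\g$ is of type $A$ or $C$.
\item If $M$ has a generalized central character, then it has finite length.
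\item Suppose $M$ has central character $\chi$. If no nonzero finite dimensional module has central character $\chi$, then $M$ is free. If $\chi$ is trivial, then $M$ is locally free on $\h^*\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M=RM_0$ with $\dim M_0<\infty$, and choose $c\ge1$ with $\g M_0\subseteq R_{\le c}M_0$. By \eqref{shift},
\[
R_{\le m}M_0\subseteq U_{\le m}M_0\subseteq R_{\le cm}M_0 .
\]
So $\GK M$ is the Krull dimension of $M$ over $R$. The torsion is a finite submodule by \eqref{shift}, and its Krull dimension is less than $n$. All claims now follow from Gabber's inequality.

(2) The module is noetherian. In a descending chain the ranks stabilize, so we may assume that all the quotients $M/M_i$ are finite dimensional. If nonzero, they are sums of copies of one simple module $F$. Thus $M_i\supseteq(\Ann F)M$, which has finite codimension.

(3) For any $U$-module $N$, the space $\Hom_R(N,R)$ is a right $U$-module under $(\varphi a)(v)=\sigma_q^{-1}\varphi(av)$, where $a$ has weight $q$. Since $U$ is free over $R$, a free $U$-resolution of $M$ makes $\Ext^i_R(M,R)$ a right $U$-module with central character $\chi$. For $i>0$ it is finite and torsion, hence finite dimensional by (1). In the first case it vanishes, so $M$ is projective, and free by the Quillen--Suslin theorem. In the second case it is killed by $\h$.
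\end{proof}

From now on $\g$ is $\mathfrak{sl}_{n+1}$ with $n\geq1$, or $\mathfrak{sp}_{2n}$ with $n\ge2$. Put $I=\{0,\dots,n\}$ in type $A$ and $I=\{1,\dots,n\}$ in type $C$. Then $Q\subset\Z^I$ consists of the vectors whose coordinate sum is zero, respectively even. Let $\W$ be the Weyl algebra in $x_i,\partial_i$ $(i\in I)$, graded by $\deg x_i=-\deg\partial_i=1$, and put $\theta_i=x_i\partial_i$. Define
\[
B=\W^0\big/\big(\textstyle\sum_i\theta_i-\lambda\big)\ \text{ in type $A$},\qquad B=\W^{\rm even}\ \text{ in type $C$},
\]
where $\lambda\in\C$. The usual realization of $\g$ by quadratic elements gives a surjection $U\to B$, with $e_{i,j}\mapsto x_i\partial_j$ in type $A$. It identifies $R$ with the subalgebra generated by the $\theta_i$. Writing $\partial_i=x_i^{-1}\theta_i$, we obtain
\begin{equation}\label{Bform}
B=\bigoplus_{q\in Q}x^qb_qR\ \subset\ K\rtimes Q=\bigoplus_{q\in Q}x^qK,\qquad b_q=\prod_{q_i<0}\ \prod_{j=0}^{-q_i-1}(\theta_i-j),
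\end{equation}
where $x^qf=\sigma_q(f)x^q$. Thus $B$ is a domain of Gelfand--Kirillov dimension $2n$.

We say that the Verma module $\Delta(\nu)$ of highest weight $\nu-\rho$ has central character $\nu$. In type $A$, weights are taken modulo $(1,\dots,1)$ and $\rho=(n,\dots,0)$. The central character of $B$ is $(\lambda+n,n-1,\dots,0)$ in type $A$ and $(n-\frac12,\dots,\frac12)$ in type $C$. Unless stated otherwise, we assume in type $A$ that
\[
\lambda\notin\Z\quad\text{or}\quad\lambda\in\{-1,\dots,-n\}.
\]
Then, in both types, no nonzero finite dimensional module has the central character of $B$.

A \emph{difference system} is a $(K\rtimes Q)$-module $\V$ of finite dimension $r$ over $K$. It is a $\g$-module through $B$. A \emph{lattice} is a finitely generated $R$-submodule $\Lambda$ that spans $\V$. Any two lattices have the same localization at all but finitely many primes of height one.

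Call $u\in R$ \emph{unimodular} if it has degree one and $q\mapsto q(u):=u-\sigma_q(u)$ maps $Q$ onto $\Z$. Each $\theta_i$ is unimodular. Given such a $u$, choose $q$ with $q(u)=1$ and consider the $R_{(u)}$-lattices
\[
(x^{mq}\Lambda)_{(u)}=x^{mq}\Lambda_{(u+m)},\qquad m\in\Z .
\]
For $|m|\gg0$ the lattices $\Lambda$ and $x^q\Lambda$ agree at $(u+m)$. So the sequence has a constant value $\Lambda^+(u)$ for $m\gg0$ and a constant value $\Lambda^-(u)$ for $m\ll0$. These values do not depend on $\Lambda$. They do not depend on $q$ either, because $x^{q'}$ preserves $\Lambda_{(u+m)}$ when $q'(u)=0$ and $|m|\gg0$. Hence
\[
x^{q'}\Lambda^\pm(u)=\Lambda^\pm(\sigma_{q'}u)\quad(q'\in Q),\qquad \Lambda^\pm(-u)=\Lambda^\mp(u).
\]
There are a basis $v_1,\dots,v_r$ of $\Lambda^-(u)$ and integers $a_j$ such that the $u^{a_j}v_j$ form a basis of $\Lambda^+(u)$. We call $a_1,\dots,a_r$ the \emph{exponents} of $\V$ at $u$. They are unchanged by $u\mapsto u+1$ and change sign under $u\mapsto-u$. For $n=1$ they are closely related to van Hoeij's valuation growths \cite{vH}. We call $\V$ \emph{admissible} if
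\begin{equation}\label{adm}
a_j\le \#\{i\in I\mid\theta_i\in u+\Z\}\qquad\text{for every unimodular $u$ and every exponent $a_j$ at $u$.}
\end{equation}
In other words, the exponents at each $\theta_i$ lie in $\{0,1\}$, and they vanish outside the classes $\pm\theta_i+\Z$. The one exception is $n=1$, $\lambda=-1$. There $\theta_0=-\theta_1-1$, and the exponents at $\theta_1$ may be $-1$, $0$ or $1$.

If $C$ is the matrix of $x^q$ in a basis of $\V$, the exponents at $u$ are the orders of the elementary divisors over $R_{(u)}$ of
\[
\sigma_{-mq}(C)\,\sigma_{(1-m)q}(C)\cdots\sigma_{(m-1)q}(C),\qquad m\gg0 .
\]
Fix a basis $q_1,\dots,q_n$ of $Q$. The exponents vanish unless some member of $u+\Z$ divides a denominator in the matrix of some $x^{\pm q_j}$. So \eqref{adm} amounts to finitely many conditions.

The next proof shows along the way that all other singularities of a difference system are apparent. This phenomenon is known from the Ore--Sato theorem and from \cite{LS}.

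\begin{lemma}\label{lattice}
A difference system contains a $B$-stable lattice if and only if it is admissible. If all its exponents vanish, it contains a reflexive lattice stable under all $x^q$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be $B$-stable, let $u$ be unimodular and let $q(u)=1$. From $x^{-2mq}b_{-2mq}\Lambda\subseteq\Lambda$ we get
\[
\sigma_{-mq}(b_{-2mq})\,\Lambda^-(u)\subseteq\Lambda^+(u)\qquad(m\gg0).
\]
The polynomial on the left is a product of factors $\theta_i-j$ with $q_i>0$ and $j\in\Z$, each pair $(i,j)$ occurring at most once. If such a factor is proportional to $u$, it equals $u$, since both are unimodular and $q_i>0$. This proves \eqref{adm}.

Conversely, let $\V$ be admissible and let $\Lambda$ be a free lattice. We construct an $R_\p$-lattice $\Lambda(\p)$ for every prime $\p$ of height one, equal to $\Lambda_\p$ for almost all $\p$, such that
\begin{equation}\label{stable}
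x^qb_q\Lambda(\p)\subseteq\Lambda(\sigma_q\p)\qquad(q\in Q).
\end{equation}
Then $\bigcap_\p\Lambda(\p)$ lies between $f\Lambda$ and $f^{-1}\Lambda$ for some nonzero $f\in R$. So it is a reflexive lattice, and it is $B$-stable by \eqref{Bform}.

We work on one $Q$-orbit of primes at a time. If $q$ fixes $\p$, then a generator of $\p$ is invariant under translation by $\C q$. Hence the quotient of $Q$ by the stabilizer $Q_\p$ is free of rank $s\ge1$, and $s=1$ exactly when $\p$ has a unimodular generator.

Suppose $s\ge2$. Choose a basis of $Q$ containing a basis of $Q_\p$. Since
\[
(x^{q+q'}\Lambda)_\p=x^q(x^{q'}\Lambda)_{\sigma_{-q}\p},
\]
the function $q\mapsto(x^q\Lambda)_\p$ is unchanged on adding a basis vector, unless $q$ lies in one of finitely many cosets of $Q_\p$. The complement of a large box in $\Z^s$ is connected. So the function takes a single value $\Lambda(\p)$ outside finitely many cosets. This value is independent of $\Lambda$, and therefore $x^q\Lambda(\p)=\Lambda(\sigma_q\p)$.

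Suppose $\p=(u)$ with $u$ unimodular. If the orbit contains no $(\theta_i)$, put $\Lambda(\p)=\Lambda^+(u)=\Lambda^-(u)$. On the orbit of $(\theta_i)$ put
\begin{equation}\label{cut}
\Lambda\big((\theta_i+m)\big)=\begin{cases}\Lambda^+(\theta_i+m),&m\ge1,\\ \Lambda^-(\theta_i+m),&m\le0.\end{cases}
\end{equation}
As $\sigma_q(\theta_i+m)=\theta_i+m-q_i$, condition \eqref{stable} needs checking in two cases.
\begin{itemize}
\item If $m\le0<m-q_i$, then $\theta_i+m$ divides $b_q$. This suffices because the exponents are at most $1$.
\item If $m-q_i\le0<m$, it suffices that the exponents are nonnegative. In the exceptional case $n=1$, $\lambda=-1$ they are at least $-1$, and $b_q$ contains the factor $\theta_{1-i}-(m-1)=-(\theta_i+m)$.
\end{itemize}

On each orbit, $\Lambda(\p)=\Lambda_\p$ for almost all $\p$. If $\Lambda$ agrees with every $x^{\pm q_j}\Lambda$ at all primes of an orbit, then this equality holds on the whole orbit. That is the case for all but finitely many orbits, so the construction is finished. If all exponents vanish, it gives $x^q\Lambda(\p)=\Lambda(\sigma_q\p)$ for all $\p$, which proves the last claim.
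\end{proof}

\begin{lemma}\label{base}
An admissible system $\V$ contains a unique $B$-stable lattice $P(\V)$, and this lattice is free. The map $\V\mapsto P(\V)$ is a bijection, on isomorphism classes, from irreducible admissible systems to simple finite $\g$-modules with the central character of $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(3), all finite $B$-modules are free. If $P$ and $P'$ are $B$-stable lattices, then $(P+P')/P$ and $(P+P')/P'$ are finite and torsion, so they vanish. For the same reason $N\mapsto KN$ is a bijection between submodules of $P(\V)$ and subsystems of $\V$. A finite $B$-module $P$ is a lattice in $K\otimes_RP$, which is a difference system by \eqref{Bform} and is admissible by Lemma~\ref{lattice}.

It remains to see that a simple finite $\g$-module $M$ with the given central character is a $B$-module. Both $\Ann M$ and $\ker(U\to B)$ are prime ideals whose quotients have Gelfand--Kirillov dimension $2n$. A strictly larger proper ideal would have finite codimension, which is impossible. So both ideals are maximal. They coincide because there is only one maximal ideal with a given central character \cite[8.5.8]{Di}.
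\end{proof}

For $m\in\Z$ let $(\theta)_m$ be the rational function $\Gamma(\theta+1)/\Gamma(\theta-m+1)$. For a homomorphism $a:Q\to\C^*$ and a subset $S\subseteq I$, define the system
\[
\V(a,S)=Kv,\qquad x^qv=a(q)\prod_{i\in S}(\theta_i)_{q_i}\,v .
\]
It is admissible, with $P(\V(a,S))=Rv$. Outside the exceptional case, its exponent at $\theta_i$ is $1$ for $i\in S$ and $0$ for $i\notin S$. In the exceptional case the contributions of $\theta_0$ and $\theta_1$ enter with opposite signs.

\begin{lemma}\label{examples}
Every admissible system of dimension $1$ is isomorphic to some $\V(a,S)$. For every $r\in\N$ there is an irreducible system of dimension $r$ whose exponents all vanish.
\end{lemma}

\begin{proof}
Tensoring with a system of dimension $1$ adds its exponent to all exponents. So for the first claim we may assume that all exponents vanish. Lemma~\ref{lattice} gives a reflexive lattice of rank $1$ stable under all $x^q$. It is free, say $Rv$, and each $x^q$ multiplies $v$ by a unit of $R$.

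For the second claim let $r\ge2$. Let $\theta_1$ act on $\C[t^{\pm1}]$ by $t\frac{d}{dt}+t^{r-1}+t^{-1}$, and let $x^q$ act by $t^{q_1}$. This module is free over $\C[\theta_1]$ with basis $1,\dots,t^{r-1}$. It is simple, since a submodule is an ideal stable under $t\frac d{dt}$. The system $K\otimes_{\C[\theta_1]}\C[t^{\pm1}]$ has a lattice stable under all $x^q$, so its exponents vanish. The reduced echelon basis of a subsystem is fixed by every $x^q$ with $q_1=0$, so its entries lie in $\C(\theta_1)$. Therefore a nonzero subsystem meets $\C[t^{\pm1}]$, and is the whole system.
\end{proof}

The following is the general form of the change of unknowns made in \cite{CLNZ}.

\begin{lemma}\label{unshift}
Let $E$ be a finite dimensional $\g$-module with a basis $e_1,\dots,e_p$ of weights $\mu_1,\dots,\mu_p$, all congruent modulo $Q$. For an $(R\rtimes Q)$-module $N$, identify $N^p$ with $E\otimes N$ by
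\[
(v_a)\longmapsto\sum_a e_a\otimes x^{\mu_1-\mu_a}v_a .
\]
Then $h\in\h$ acts on $N^p$ as $h+\mu_1(h)$. Every $\h$-invariant element of $\End(E)\otimes B$, in particular every element of $U_0$, acts by a matrix over $R$ that does not depend on $N$.
\end{lemma}

\begin{proof}
The first claim follows from $hx^q=x^q(h+q(h))$. The entry $z_{ab}\in B$ of an invariant element has weight $\mu_b-\mu_a$. Under the identification it becomes $x^{\mu_a-\mu_1}z_{ab}x^{\mu_1-\mu_b}\in R$.
\end{proof}

\begin{lemma}\label{lefschetz}
Let $L$ be an infinite dimensional simple finite module with trivial central character. Then $\dim\Ext^1_\g(\C,L)=\dim\Ext^1_\g(L,\C)$.
\end{lemma}

\begin{proof}
As $L\not\cong\C$, the center acts by scalars on every extension between them. By \cite{BB}, modules with trivial central character are equivalent to $\mathcal D$-modules on the flag variety $Y$. Here $\C$ corresponds to $\mathcal O_Y$, and $L$ to the simple module $\mathcal L=\mathcal D_Y\otimes_UL$.

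Put $m=\dim Y$. The Springer map sends the characteristic variety of $\mathcal L$ into the associated variety of $L$, which is an $n$-dimensional subset of $\overline{\Omin}$. Its fibers have dimension $m-n$ over $\Omin$ and $m$ over $0$. So $\mathcal L$ is holonomic. Duality for holonomic modules \cite[Chapters 2 and 3]{HTT} gives
\[
\Ext^1(\mathcal O_Y,\mathcal L)=H^1_{\rm dR}(Y,\mathcal L),\qquad \Ext^1(\mathcal L,\mathcal O_Y)=H^{2m-1}_{\rm dR}(Y,\mathcal L)^*,
\]
where the de Rham complex starts in degree $0$. Mochizuki's theorem \cite{Mo} states that $H^{m-i}_{\rm dR}\cong H^{m+i}_{\rm dR}$ for every semisimple algebraic holonomic $\mathcal D$-module, regular or not, on a smooth projective variety of dimension $m$. Take $i=m-1$.
\end{proof}

\section{Proof of the main theorem}
\label{section3}

We begin with the list of labels. To each label $\ell$ we attach a weight $\nu$, an algebra $B$ with central character $\nu^\circ$, and a number $d(\ell)$. In type $A$, let $(y_1,\dots,y_n)$ be obtained from $\nu=(\nu_0,\dots,\nu_n)$ by deleting $\nu_j$, and put
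\[
D_j(\nu)=\prod_{a<b}\frac{y_a-y_b}{b-a}.
\]
\begin{itemize}
\item[(A1)] Weights $\nu$ with $\nu_i-\nu_{i+1}\in\N$ for $1\le i<n$ and $\nu_0-\nu_n\notin\Z$. Here $\lambda=\nu_0-\nu_n-n$, $\nu^\circ=(\lambda+n,n-1,\dots,0)$ and $d(\ell)=D_0(\nu)$. If $n=1$, we keep only one of $(\nu_0,\nu_1)$ and $(\nu_1,\nu_0)$.
\item[(A2)] Weights $\nu$ with $\nu_{k-1}=\nu_k$ for some $k$, and $\nu_{i-1}-\nu_i\in\N$ for $i\ne k$. Here $\lambda=-k$, $\nu^\circ=(n-1,\dots,n-k,n-k,\dots,0)$ and $d(\ell)=D_k(\nu)$.
\item[(A3)] Pairs $(\nu,k)$ with $\nu_{i-1}-\nu_i\in\N$ for all $i$, and $1\le k\le n$. Here $\lambda$ and $\nu^\circ$ are as in (A2), and $d(\ell)=\sum_{j=0}^{k-1}(-1)^{k-1-j}D_j(\nu)$.
\item[(C)] Weights $\nu_1>\dots>\nu_n>0$ with all $\nu_i\in\frac12+\Z$. Here $\nu^\circ=(n-\frac12,\dots,\frac12)$ and
\[
d(\ell)=2^{1-n}\prod_{a<b}\frac{\nu_a^2-\nu_b^2}{(n-a)^2-(n-b)^2}.
\]
\end{itemize}
Mathieu \cite[Sections 8 and 9]{Ma} proved that the central character of an infinite dimensional simple highest weight module with bounded weight multiplicities occurs in this list. The $d(\ell)$ are the degrees of his coherent families.

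All these weights are dominant, in the sense that no positive coroot takes a negative integer value on them. For dominant $\nu,\mu$ with integral difference, let $T_\nu^\mu$ be the translation functor from generalized central character $\nu$ to $\mu$. It is a direct summand of a functor $E\otimes-$ with $E$ finite dimensional. As an $R$-module, $E\otimes M$ is a sum of shifts of $M$, so translation preserves finite modules and finite free modules. We use the following standard facts, valid for arbitrary modules.
\begin{itemize}
\item[(T1)] The functors $T_\nu^\mu$ and $T_\mu^\nu$ are exact and biadjoint. They are inverse equivalences if $\nu$ and $\mu$ have the same stabilizer in the Weyl group \cite{BGe}.
\item[(T2)] If $\nu$ is regular, then $T_\nu^\mu$ induces a bijection from the simple modules that it does not kill to all simple modules with central character $\mu$ \cite{BB,BGi}.
\item[(T3)] If $\nu$ is regular integral and $\mu$ lies on exactly one wall, then $T_\nu^\mu T_\mu^\nu\cong\mathrm{Id}\oplus\mathrm{Id}$ and $T_\mu^\nu\cong T_\rho^\nu T_\mu^\rho$ \cite{BGe,Ja}.
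\item[(T4)] Let $M$ be simple and infinite dimensional, with regular integral central character $\nu$. There is a proper subset $\tau$ of the simple roots such that $T_\nu^\mu M=0$ exactly when $\mu$ is orthogonal to a root in $\tau$ \cite[Kapitel 5]{Ja}.
\end{itemize}

For a label $\ell$ and an irreducible system $\V$ that is admissible for the corresponding algebra $B$, define
\[
M(\ell,\V)=\soc T_{\nu^\circ}^\nu P(\V).
\]

\begin{lemma}\label{bijection}
The modules $M(\ell,\V)$ are simple, finite and infinite dimensional. Every such module is isomorphic to $M(\ell,\V)$ for a unique label $\ell$ and, up to isomorphism, a unique $\V$.
\end{lemma}

\begin{proof}
Outside case (A3), the module $T_{\nu^\circ}^\nu P(\V)$ is simple by (T1). In case (A3), by (T2) there is a unique simple module $L$ with $T_\nu^{\nu^\circ}L\cong P(\V)$. By adjunction, $L$ is both the socle and the top of $T_{\nu^\circ}^\nu P(\V)$. In all cases
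\begin{equation}\label{back}
T_\nu^{\nu^\circ}M(\ell,\V)\cong P(\V).
\end{equation}
This proves the first claim, and shows that $\ell$ and $M(\ell,\V)$ determine $\V$.

Let $M$ be simple, finite and infinite dimensional, of rank $s$. It is torsion free, so $U_0/(U_0\cap\Ann M)$ embeds in the algebra of $s\times s$ matrices over $K$. It therefore satisfies the standard identity of degree $2s$. By Duflo's theorem, $\Ann M$ is the annihilator of a simple highest weight module. The nonzero weight spaces of that module are simple $U_0$-modules, so they have dimension at most $s$. Hence the central character of $M$ is given by a weight $\nu$ in the list, which is unique.

If $\nu$ is not regular integral, apply (T1) and Lemma~\ref{base}. If it is, (T4) gives a simple root outside $\tau$. If there were two, translation to the intersection of their walls would produce an infinite dimensional simple finite module whose central character is not in the list. So there is exactly one, say the $k$-th. By \eqref{back} the only possible label is $(\nu,k)$. Now (T2) and Lemma~\ref{base} give $M\cong M((\nu,k),\V)$ for some $\V$.
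\end{proof}

We next describe case (A3) by matrices. Fix an irreducible admissible system $\V$ of dimension $r$ for $\lambda=-k$. Invert all $x_i$ in $\W$, and induce $\V$ from the degree zero part. This gives a graded module $\bigoplus_{m\in\Z}\V_m$ with $\V_m=x_0^{m+k}\V$. Each $\V_m$ is a difference system for $\lambda=m$, obtained from $\V$ by shifting $\theta_0$ by an integer. So we have simple free modules
\[
P_j=P(\V_{-j}),\qquad 1\le j\le n .
\]
For $2\le j\le n$, both $\sum_ix_iP_j$ and $\sum_i\partial_iP_{j-1}$ are $\g$-stable lattices. By Lemma~\ref{base} they equal $P_{j-1}$ and $P_j$ respectively.

Let $\xi_0,\dots,\xi_n$ be the standard basis of $\C^{n+1}$, and let $\iota_i$ be contraction with the $i$-th dual basis vector. Put
\[
\T_j=\textstyle\bigwedge^j\C^{n+1}\otimes\V_{-j}\quad(0\le j\le n+1),\qquad \Theta_j=\bigwedge^j\C^{n+1}\otimes P_j\quad(1\le j\le n),
\]
and consider the $\g$-homomorphisms
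\[
\mathsf d=\sum_i(\xi_i\wedge)\otimes\partial_i,\qquad \iota=\sum_i\iota_i\otimes x_i,\qquad \Omega=\mathsf d\iota .
\]
The map $\Omega$ preserves $\Theta_j$. Put $L_j=\Omega\Theta_j$ and $N_j=\Omega\T_j=KL_j$ for $1\le j\le n$, and $L_j=N_j=0$ for $j=0,n+1$.

\begin{lemma}\label{structure}
Let $1\le j\le n$.
\begin{enumerate}[(1)]
\item We have $\mathsf d\iota=-\iota\mathsf d$, and the complexes $(\T_\bullet,\mathsf d)$ and $(\T_\bullet,\iota)$ are exact. The map $(\iota,\mathsf d)$ sends the kernel of $\Omega$ in $\T_j$ onto $N_{j-1}\oplus N_{j+1}$, with kernel $N_j\neq0$.
\item The module $L_j$ is simple, and is both the socle and the top of $\Theta_j$. For regular integral dominant $\nu$ we have $M((\nu,j),\V_{-j})\cong T_\rho^\nu L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Absorb the shifts by identifying $\bigwedge^j\C^{n+1}\otimes\V_0$ with $\T_j$ through
\[
\xi_J\otimes v\longmapsto\xi_J\otimes\prod_{i\in J}x_i^{-1}\,v .
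\]
This map is $K$-linear. It turns $\iota$ into $\sum_i\iota_i$, and $\mathsf d$ into multiplication by $\vartheta=\sum_i\theta_i\xi_i$, where now $\iota(\vartheta)=\sum_i\theta_i=0$. (For $j=1$, $\Omega$ becomes the rank one matrix of trace zero mentioned in the introduction.) Write $K^{n+1}=K\vartheta\oplus K\xi_0\oplus H$ with $\iota(H)=0$ and $\dim H=n-1$. Then
\[
\textstyle\bigwedge^jK^{n+1}=\big(\xi_0\wedge\bigwedge^{j-1}H\big)\oplus\big(\vartheta\wedge\bigwedge^{j-1}H\big)\oplus\big(\vartheta\wedge\xi_0\wedge\bigwedge^{j-2}H\big)\oplus\bigwedge^jH .
\]
Tensor this with $\V_0$. The map $\Omega$ sends the first summand isomorphically onto the second, which is therefore $N_j$, and kills the others. Both $\mathsf d$ and $\iota$ kill the second. The third is killed by $\mathsf d$ and mapped isomorphically onto $N_{j-1}$ by $\iota$. The fourth is killed by $\iota$ and mapped isomorphically onto $N_{j+1}$ by $\mathsf d$. The two complexes are Koszul complexes of a nonzero vector and a nonzero covector, so they are exact.

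(2) Let $\mu=(n-1,\dots,n-j,n-j,\dots,0)$ be the central character of $P_j$. By Kostant's theorem \cite{Ko}, the generalized central characters in $\Theta_j$ have the form $\mu+\sum_{i\in J}\epsilon_i$ with $|J|=j$. Among these, the weights of largest norm are exactly the permutations of $\rho$. The quadratic Casimir element acts on $\Theta_j$ as $2\Omega$ plus a scalar, and $\Omega^2=0$, so it has only one eigenvalue. The summand $T_\mu^\rho P_j$ of $\Theta_j$ is nonzero by (T3). Hence $\Theta_j=T_\mu^\rho P_j$.

As in Lemma~\ref{bijection}, the socle and the top of $\Theta_j$ are the same simple module $L$, and $T_\rho^\mu L\cong P_j$. By (T3), $L$ occurs at most twice in $\Theta_j$. Since $L_j\cong\Theta_j/\ker\Omega$ and $L_j\subseteq\ker\Omega$, it occurs at most once in $L_j$. But $L_j$ has socle $L$ and top $L$, so $L_j=L$. The last claim follows from (T1) and (T3).
\end{proof}

\begin{lemma}\label{rank}
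The module $M(\ell,\V)$ has rank $d(\ell)r$, where $r=\dim\V$. As a $(K\otimes_RU_0)$-module, $K\otimes_RM(\ell,\V)$ is a direct sum of $r$ isomorphic modules.
\end{lemma}

\begin{proof}
The module $M(\ell,\V)$ is the image of an $\h$-invariant element of $\End(E)\otimes B$ acting on $E\otimes P(\V)$, for a suitable $E$. This element is the projection onto a generalized central character, composed with $\Omega$ in case (A3). So the second claim follows from Lemma~\ref{unshift}.

By the same lemma, $T=T_{\nu^\circ}^\nu$ is given by an idempotent matrix over $R$. Let $t$ be its rank. Then $\dim_KT\V=tr$, and we may compute $t$ on a weight module, following \cite{Ma}. Let $N$ be the span of the monomials $x^{c+q}$, $q\in Q$, where $c=(\lambda,0,\dots,0)$ in type $A$ and $c=0$ in type $C$. All weights of $TN$ have multiplicity $t$. Let $N'\subset N$ be the $B$-submodule in which $x_1,\dots,x_n$ have nonnegative exponents. Deep inside the corresponding cone, the multiplicities of $TN'$ also equal $t$.

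In type $A$, the module $N'$ has the character of a generalized Verma module:
\[
\ch N'=\sum_{w\in S_n}\sgn(w)\ch\Delta\big(w(\lambda+n,n-1,\dots,0)\big),
\]
where $S_n$ permutes the last $n$ entries. Translation replaces $\ch\Delta(w\nu^\circ)$ by $\ch\Delta(w\nu)$ in cases (A1) and (A2), and by $\ch\Delta(w\nu)+\ch\Delta(ws_k\nu)$ in case (A3). By Weyl's dimension formula for $\mathfrak{gl}_n$, the number $t$ is $D_0(\nu)$, $D_k(\nu)$ and $D_{k-1}(\nu)+D_k(\nu)$ respectively.

In type $C$, for a suitable Borel subalgebra, $\ch N'=\sum_w\sgn(w)\ch\Delta(w\nu^\circ)$, where $w$ runs over the Weyl group of type $D_n$. Up to a shift, $\ch TN'$ is therefore $\ch V/\prod_i(1-e^{-2\epsilon_i})$, where $V$ is the simple finite dimensional $\mathfrak{so}_{2n}$-module with central character $\nu$. As $[Q:2\Z^n]=2^{n-1}$, we get $t=2^{1-n}\dim V=d(\ell)$.

Only case (A3) is left. Put $s_j=\rk T_\rho^\nu L_j$. Applying $T_\rho^\nu$ to Lemma~\ref{structure}(1) gives
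\[
s_{j-1}+2s_j+s_{j+1}=r\big(D_{j-1}(\nu)+D_j(\nu)\big)\quad(1\le j\le n),\qquad s_0=s_{n+1}=0 .
\]
This system has determinant $n+1$. Expanding a determinant with two rows of ones shows that $\sum_{j=0}^n(-1)^jD_j(\nu)=0$. Hence $s_j=r\sum_{i<j}(-1)^{j-1-i}D_i(\nu)$ is the solution.
\end{proof}

For the rest of the discussion of case (A3), assume $n\ge2$. By Lemma~\ref{basic}(3), $L_j$ is free if and only if its depth $\delta_j$ at the point $0\in\h^*$ equals $n$.

\begin{lemma}\label{depth}
Let $X=\{j\mid\Ext^1_\g(\C,L_j)\ne0\}$. With the convention $\min\emptyset=\infty$, we have
\[
\delta_k=\min\Big(n,\ 1+\min_{j\in X}|k-j|\Big)\qquad(1\le k\le n).
\]
In particular, for $1<k<n$ the module $L_k$ is free if and only if both $L_1$ and $L_n$ are free.
\end{lemma}

\begin{proof}
Let $j\in X$. A nonsplit extension $0\to L_j\to L'\to\C\to0$ is torsion free, since otherwise its torsion would split it. So $\C$ embeds in the first local cohomology of $L_j$ at $0$, and $\delta_j=1$.

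Let $j\notin X$, and let $Z$ be the kernel of $\Omega$ in $\Theta_j$. We claim that
\begin{equation}\label{middle}
Z/L_j\cong L_{j-1}\oplus L_{j+1}.
\end{equation}
By Lemma~\ref{structure}(1), the map $Z/L_j\to N_{j-1}\oplus N_{j+1}$ becomes an isomorphism over $K$. Its image meets each nonzero $L_{j\pm1}$, and so contains $L_{j-1}\oplus L_{j+1}$. Both the kernel of the map and the quotient of its image by $L_{j-1}\oplus L_{j+1}$ are finite torsion modules. By Lemma~\ref{basic}(1) they are sums of copies of $\C$.

The kernel vanishes, because $j\notin X$ and $\Theta_j$ is torsion free. For the quotient, consider the exact sequence
\[
\Hom_\g(\Theta_j,\C)\to\Hom_\g(Z,\C)\to\Ext^1_\g(L_j,\C).
\]
The left term vanishes by Lemma~\ref{structure}(2), and the right term by Lemma~\ref{lefschetz}. So $Z$ has no trivial quotient, and \eqref{middle} follows.

The sequence $0\to Z\to\Theta_j\to L_j\to0$ gives $\depth Z=\min(n,\delta_j+1)$. Hence $\depth(Z/L_j)$ equals $\delta_j-1$ if $\delta_j<n$, and is at least $n-1$ if $\delta_j=n$. With $\delta_0=\delta_{n+1}=\infty$, we conclude from \eqref{middle} that
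\[
\delta_j=\min(n,\ 1+\delta_{j-1},\ 1+\delta_{j+1})\qquad(j\notin X).
\]
Induction on the distance from $X$ shows that $\delta_k$ is at most the stated value. Conversely, if $\delta_k<n$, we can move from $k$ to a neighbor of depth smaller by one, and continue until we reach $X$. This takes $\delta_k-1$ steps, which proves the formula.

Thus $L_1$ is free exactly when $X\subseteq\{n\}$, and $L_n$ exactly when $X\subseteq\{1\}$. For $1<k<n$, the module $L_k$ is free exactly when $X=\emptyset$.
\end{proof}

For $J\subset I$ with $1\le|J|\le n$, let $F_J$ be the fiber of $P_{|J|}$ at the point where $\theta_i=-1$ for $i\in J$ and $\theta_i=0$ for $i\notin J$. It is a complex vector space of dimension $r$, and $\Theta_j/\h\Theta_j=\bigoplus_{|J|=j}F_J$. The maps $\iota$ and $\mathsf d$ induce
\[
\Phi(\V):\bigoplus_{|J|=2}F_J\longrightarrow\bigoplus_{|J|=1}F_J,\qquad
\Psi(\V):\bigoplus_{|J|=n-1}F_J\longrightarrow\bigoplus_{|J|=n}F_J .
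\]
Up to sign, their blocks are the maps induced by the $x_i$ and by the $\partial_i$ respectively. These are the two matrices of Theorem~\ref{introthm}.

\begin{thm}\label{mainthm}
Let $\g$ be a complex simple Lie algebra of rank $n$. If $\g$ is not of type $A$ or $C$, every simple $\uh$-finite module is finite dimensional. In types $A$ and $C$, the map $(\ell,\V)\mapsto M(\ell,\V)$ is a bijection from pairs consisting of a label and an isomorphism class of irreducible admissible difference systems to isomorphism classes of infinite dimensional simple $\uh$-finite modules. With $r=\dim\V$, the following hold.
\begin{itemize}
\item[(i).] The module $M(\ell,\V)$ has rank $d(\ell)r$.
\item[(ii).] It is $\uh$-free if $n=1$ or if $\ell$ is of type {\rm(A1)}, {\rm(A2)} or {\rm(C)}. If $n\ge2$ and $\ell=(\nu,k)$ is of type {\rm(A3)}, it is $\uh$-free if and only if
\[
\begin{cases}
\rk\Phi(\V)=nr,&\text{for }k=1,\\
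\rk\Phi(\V)=\rk\Psi(\V)=nr,&\text{for }1<k<n,\\
\rk\Psi(\V)=nr,&\text{for }k=n.
\end{cases}
\]
\item[(iii).] For every label $\ell$ and every $r\in\N$, some $M(\ell,\V)$ is $\uh$-free of rank $d(\ell)r$.
\end{itemize}
\end{thm}

\begin{proof}
Everything up to and including (i) is contained in Lemmas~\ref{basic}, \ref{bijection} and \ref{rank}. The first claim of (ii) follows from Lemma~\ref{basic}(3), and for $n=1$ from torsion freeness.

Let $n\ge2$ and $\ell=(\nu,k)$. By (T1) and Lemma~\ref{structure}(2), $M(\ell,\V)$ is free if and only if $L_k$ is. By Lemma~\ref{depth} it suffices to treat $k=1$ and $k=n$.

Let $C$ be the cokernel of $\iota:\Theta_2\to\Theta_1$. By Lemma~\ref{structure}(1) it has rank $r$, and $\Omega$ induces a surjection $C\to L_1$ whose kernel is the torsion of $C$. This kernel is a sum of copies of $\C$. The fiber of $C$ at $0$ has dimension $(n+1)r-\rk\Phi(\V)$.

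If $\rk\Phi(\V)=nr$, then $C$ is free at $0$, and so $L_1$ is free. Conversely, suppose that $L_1$ is free. Then $1\notin X$, and $\Ext^1_\g(L_1,\C)=0$ by Lemma~\ref{lefschetz}. So the torsion of $C$ is a direct summand as a $\g$-module. It vanishes because $\Theta_1$ has no trivial quotient. Thus $C\cong L_1$ is free, and $\rk\Phi(\V)=nr$. For $k=n$, apply the same argument to the cokernel of $\mathsf d:\Theta_{n-1}\to\Theta_n$. This proves (ii).

For (iii), tensor the system of dimension $r$ from Lemma~\ref{examples} with $\V(1,\{1\})$. The result $\V$ is irreducible and admissible. By (ii), only case (A3) with $n\ge2$ needs attention.

For $2\le j\le n$, the operator $x_i$ carries the local lattices that define $P_j$ in Lemma~\ref{lattice} to those that define $P_{j-1}$, with one exception. By \eqref{cut}, at the prime $(\theta_i)$ it produces $\Lambda^+(\theta_i)$ in place of $\Lambda^-(\theta_i)$. Therefore
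\begin{equation}\label{iso}
\begin{aligned}
x_iP_j&=P_{j-1}&&\text{if all exponents at $\theta_i$ are $0$},\\
\partial_iP_{j-1}&=P_j&&\text{if all exponents at $\theta_i$ are $1$}.
\end{aligned}
\end{equation}
In our case $x_0$ and $\partial_1$ induce isomorphisms of fibers. So $\Phi(\V)$ is injective on the sum of the $n$ summands with $0\in J$, and $\Psi(\V)$ is injective on the sum of the $n$ summands with $1\notin J$. Both ranks are at most the generic rank $nr$, so both equal $nr$.
\end{proof}

Let $\g=\mathfrak{sl}_{n+1}$. A simple finite dimensional $\mathfrak{gl}_n$-module $V$ defines a twisted homogeneous bundle on $\mathbb P^n$. Restricting it to the chart $x_0\ne0$, with coordinates $t_i=x_i/x_0$, makes $N\otimes V$ a $\g$-module for every module $N$ over the Weyl algebra in $t_1,\dots,t_n$. When $N$ is a partial Fourier transform of $\C[t_1,\dots,t_n]e^f$ with $f$ a polynomial, these are the exponential tensor modules of \cite{GN}. The hypothesis of the next corollary says that the almost-coherent family attached to $M$ in \cite{Me} is irreducible.

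\begin{cor}\label{conj}
Let $M$ be an infinite dimensional simple $\uh$-finite $\mathfrak{sl}_{n+1}$-module whose fiber at a generic point of $\h^*$ is a simple $U_0$-module. Then $M\cong M(\ell,\V(a,S))$ for some $\ell$, $a$ and $S$. Either $M$ or its twist by the Chevalley involution is a subquotient of an exponential tensor module with $f$ linear.

The module $M(\ell,\V(a,S))$ fails to be $\uh$-free exactly when $\ell=(\nu,k)$ is of type {\rm(A3)} and either $S=I$, $k<n$, or $S=\emptyset$, $k>1$.
\end{cor}

\begin{proof}
By Burnside's theorem $U_0$ maps onto the endomorphisms of the fiber. So its image spans $\End_K(K\otimes_RM)$. Lemma~\ref{rank} forces $\dim\V=1$, and Lemma~\ref{examples} gives $\V\cong\V(a,S)$.

The automorphism $x_i\mapsto\partial_i$, $\partial_i\mapsto-x_i$ induces the Chevalley involution. It replaces $\lambda$ by $-\lambda-n-1$ and $S$ by its complement. So we may assume that $M\subseteq E\otimes Rv$, with $E$ finite dimensional and $0\notin S$. Then $t_i$ and $\partial/\partial t_i=t_i^{-1}\theta_i$ preserve $Rv$. The vector $v$ is an eigenvector, with nonzero eigenvalue, of $t_i$ for $i\notin S$ and of $\partial/\partial t_i$ for $i\in S$. Hence $Rv$ is a partial Fourier transform of $\C[t_1,\dots,t_n]e^f$ with $f$ linear.

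The bundle $E\otimes\mathcal O(\lambda)$ is filtered by irreducible twisted homogeneous bundles. So $E\otimes Rv$ is filtered by exponential tensor modules, and $M$ is a subquotient of one of them.

For the last claim let $n\ge2$. By \eqref{iso}, the map of fibers induced by $x_i$ is bijective for $i\notin S$ and zero for $i\in S$. For $\partial_i$ it is the other way round. Now apply Theorem~\ref{mainthm}(ii).
\end{proof}

\begin{cor}\label{generic}
Let $G$ be the adjoint group of $\g$ and $M$ an infinite dimensional simple $\g$-module. The following are equivalent:
\begin{enumerate}[(1)]
\item $\GK M=n$;
\item the twist of $M$ by some element of $G$ is one of the modules $M(\ell,\V)$;
\item this holds for all elements of a dense open subset of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
In view of Lemma~\ref{basic}, we only need to deduce (3) from (1). By Gabber's inequality, the associated variety $A$ of $M$ lies in $\overline{\Omin}$. In the Weyl algebra coordinates, $\h^\perp\cap\overline{\Omin}$ is given by the vanishing of the symbols of all $x_i\partial_i$, so it has dimension $n$. Thus $\mathbb P(A)$ and $\mathbb P(\h^\perp\cap\overline{\Omin})$ have dimension $n-1$ inside the homogeneous space $\mathbb P(\Omin)$ of dimension $2n-1$.

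By Kleiman's theorem \cite{Kl}, $gA\cap\h^\perp=\{0\}$ for all $g$ in a dense open subset of $G$. The associated graded module of the corresponding twist of $M$ is then finitely generated over $S(\h)$. Hence the twist is $\uh$-finite.
\end{proof}

\begin{rmk}\label{wild}
By Corollary~\ref{generic}, every simple holonomic $B$-module appears in Theorem~\ref{mainthm} after a generic twist. In type $A$ with $\lambda\notin\Z$, these are all simple holonomic twisted $\mathcal D$-modules on $\mathbb P^n$. A list of the simple $\uh$-free modules would therefore contain a list of the irreducible connections on all smooth locally closed subvarieties of $\C^n$. Already for $n=1$, it would contain the irreducible finite dimensional representations of all finitely generated free groups.
\end{rmk}

\begin{rmk}
The isomorphism \eqref{middle} is an analogue of Vogan's conjecture on the semisimplicity of the middle layer of a wall-crossing functor \cite{Vo}. The hard Lefschetz theorem is used only for the statements about freeness in case {\rm(A3)}. The classification, the rank formula and the proof of Mendon\c{c}a's conjecture do not depend on it.
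\end{rmk}

\end{document}
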